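\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\B{\mathcal B}
\def\HH{\mathcal H}
\def\p{\mathfrak p}
\def\PP{\mathfrak P}
\def\ve{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title[The Pythagoras number of the simplest cubic fields]{The Pythagoras number of the simplest cubic fields:\\ the remaining cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a root of $x^3-nx^2-(n+3)x-1$. We prove that the Pythagoras number of $\Z[\rho]$ is $5$ for $n=0,1,2$. Together with results of Tinkov\'a and Kr\'asensk\'y, this determines it for every $n\geq-1$. We deduce the Pythagoras number of the ring of integers of every cyclic cubic field.
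\end{abstract}

\maketitle

\section{Introduction}

The Pythagoras number $\P(\O)$ of a commutative ring $\O$ is the least $m$ such that every sum of squares in $\O$ is a sum of $m$ squares. For example, $\P(\Z)=4$. For orders in totally real fields this number is finite but unbounded \cite{Sc}, and it equals $5$ for all but a few real quadratic orders \cite{Pe}. Kala and Yatsyna \cite{KY} bounded it in terms of the degree. For cubic orders their bound is $6$.

We consider Shanks' simplest cubic fields $K=\Q(\rho)$ \cite{Sh}, where
\[
\rho^3-n\rho^2-(n+3)\rho-1=0,\qquad n\geq -1.
\]
Tinkov\'a \cite{Ti} proved that $\P(\Z[\rho])=6$ for $n\geq3$. The value $6$ was later obtained for further families of cubic orders \cite{GMT,KST}. For $n=0,1,2$, she showed that $\P(\Z[\rho])\geq5$ \cite[Table 2]{Ti}, and a search among elements of small trace led her to suggest that $6$ is not attained. Kr\'asensk\'y \cite{Kr} proved that the value is $4$ for $n=-1$. We settle the three missing cases, and so obtain the answer for the whole family.

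\begin{theorem}\label{thm:main}
Let $\rho$ be a root of $x^3-nx^2-(n+3)x-1$. Then
\[
\P(\Z[\rho])=\begin{cases}4&\text{if } n=-1,\\ 5&\text{if } n=0,1,2,\\ 6&\text{if } n\geq3.\end{cases}
\]
\end{theorem}

The new assertion is the upper bound for $n=0,1,2$. As far as we know, these are the first totally real cubic orders shown to have Pythagoras number $5$. A short additional argument covers all cyclic cubic fields, including the simplest cubic fields with $\O_K\neq\Z[\rho]$.

\begin{theorem}\label{thm:cyclic}
Let $K$ be a cyclic cubic field of conductor $f$. Then $\P(\O_K)=4$ if $f=7$, $\P(\O_K)=5$ if $f\in\{9,13,19\}$, and $\P(\O_K)=6$ otherwise.
\end{theorem}

Kr\'asensk\'y's upper bound rests on the fact that the sum of three squares has class number one for $n=-1$. This fails in our three fields (see \cite[Section 2]{Kr}), and we use two other methods.

For $n=2$, we attach ternary quadratic forms over $\Z$ to an element of $\Z[\rho]$, as in \cite{KY}. The form is not unique, and we show that it can be chosen to be a sum of five squares. The main tool is Lemma \ref{lem:types}, which restricts the choices that are obstructed at $2$. For $n=0,1$, we follow Hurwitz's quaternionic approach to sums of four squares (see \cite{Do} for other extensions to number fields). In place of class number one, we use the expansion of the Ramanujan graphs attached to quaternion orders by Pizer \cite{Pi} and Livn\'e \cite{Li}. Both arguments leave a number of special cases, all of which are treated in the text.

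Section \ref{sec:two} deals with $n=2$ and Section \ref{sec:small} with $n=0,1$. Theorem \ref{thm:cyclic} is proved in Section \ref{sec:cyclic}.

\section{Preliminaries}

Until Section \ref{sec:cyclic}, let $n\in\{0,1,2\}$ and $\O=\Z[\rho]$. This is the maximal order of $K$, and its discriminant $D$ is $81$, $169$ or $361$. The Galois group is generated by $\sigma\colon\rho\mapsto-1-1/\rho$. The prime $2$ is inert, the narrow class number is one, and totally positive units are squares.

We call $\alpha\in\O$ \emph{long} if it is a sum of squares but not a sum of five squares. This property is preserved by $\sigma$ and by multiplication by squares of units. We have to show that no element is long.

We write
\[
(a,b,c\mid d,e,f)=\begin{pmatrix}a&f&e\\ f&b&d\\ e&d&c\end{pmatrix},\qquad \det=abc-ad^2-be^2-cf^2+2def,
\]
and identify this matrix with its quadratic form. Fix a $\Z$-basis $x,y,z$ of $\O$. An integral matrix of this shape is a \emph{Gram matrix} of $\alpha$ if
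\[
\alpha=ax^2+by^2+cz^2+2dyz+2ezx+2fxy.
\]
A sum of squares has a positive semidefinite (psd) Gram matrix. If some Gram matrix of $\alpha$ is a sum of five squares of integral linear forms, then $\alpha$ is a sum of five squares.

Let
\[
\B=\{4^j(8i+7);\ i,j\geq0\}=\{7,15,23,28,31,\dots\}.
\]
Each element of $\B$ is congruent to $7$ modulo $8$, to $28$ modulo $32$, or to $0$ modulo $16$. The following lemma is a version of the classical analysis of Mordell \cite{Mo} and Ko \cite{Ko}.

\begin{lemma}\label{lem:bad}
Let $Q$ be an integral psd ternary matrix which is not a sum of five squares of integral linear forms. Then $\det Q>0$, and one of the following holds.
\begin{enumerate}
\item $Q=w^2+2uv$ for some linear forms $u,v,w$ over $\Z_2$, and $\det Q\in\B$.
\item For some odd prime $p$, we have $Q\equiv\nu\ell^2\pmod p$, where $\ell$ is a linear form and $\nu$ is a quadratic nonresidue. Moreover, $p^2\mid\det Q$, and $-\det Q$ is a square in $\Q_p$.
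\end{enumerate}
\end{lemma}

\begin{proof}
Binary psd matrices are sums of five squares \cite{Mo}, so $\det Q>0$. The lattice $I_5$ has class number one \cite[\S106]{OM}. Hence it fails to represent $Q$ over some $\Z_p$.

In a space of odd dimension and unit determinant over $\Q_p$, all maximal integral lattices $L$ are isometric. For odd $p$, this is \cite[91:2]{OM}. For $p=2$, maximality shows that $L^\#/L$ has no element of order $4$, and then that the quadratic form embeds it into $\frac12\Z/\Z$. So $L$ is unimodular of odd rank, and \cite[93:16]{OM} applies. Consequently $I_5$ does not represent $Q$ over $\Q_p$.

Binary spaces of determinant different from $-1$ exist with either Hasse invariant. Hence $-\det Q$ is a square in $\Q_p$. There are two ternary spaces of determinant $-1$, one isotropic and one anisotropic. The complement of a hyperbolic plane in $I_5$ is the anisotropic one for $p=2$ and the isotropic one for odd $p$, so $Q$ spans the other one. Passing to a maximal lattice, we see that $Q$ is represented by $w^2+2uv$ if $p=2$, and by $\langle\nu,p,-\nu p\rangle$ if $p$ is odd.
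\end{proof}

We call a positive definite $Q$ \emph{$2$-bad} in case (1) and \emph{$p$-bad} in case (2). Every psd Gram matrix of a long element is bad. The only possible determinants of bad matrices below $90$ are
\begin{equation}\label{eq:dets}
\text{the integers congruent to $7$ modulo $8$, and } 18,\ 25,\ 28,\ 45,\ 60,\ 72.
\end{equation}
Let $M$ be the matrix whose columns are the conjugates of $(x,y,z)^T$. If $Q$ is a psd Gram matrix of $\alpha$, the diagonal of $M^TQM$ consists of the conjugates of $\alpha$. So Hadamard's inequality gives
\begin{equation}\label{eq:norm}
N(\alpha)\geq7D\quad\text{for every long }\alpha.
\end{equation}

We call $Q$ \emph{safe} if it is not $p$-bad for any odd $p$. Such a $p$ would divide all $2\times2$ minors, including $ad-ef$, $be-df$ and $cf-de$. Also, none of $a,b,c,def$ could be a nonzero square modulo $p$. Hence $Q$ is safe in each of the following situations, which we use without comment:
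\begin{itemize}
\item one of $a,b,c,def$ equals $1$ or $4$;
\item some $2\times2$ minor is $\pm2^j$, for example because one of $d,e,f$ is zero and the other two have product $\pm2^j$.
\end{itemize}
We say that $Q$ \emph{contains $A_2$} if it has a principal submatrix $\left(\begin{smallmatrix}2&\pm1\\ \pm1&2\end{smallmatrix}\right)$. Then $Q$ is not $2$-bad. Indeed, $w$ would be even on this plane, and so $X^2+XY+Y^2$ would factor modulo $2$.

The \emph{type} of a Gram matrix is the vector $(d,e,f)$ modulo $2$.

\begin{lemma}\label{lem:types}
The $2$-bad Gram matrices of a given $\alpha$ have at most four different types. If four types occur, their sum is nonzero.
\end{lemma}

\begin{proof}
View $u,v,w$ as elements of $\O\otimes\Z_2$, so that $\alpha=w^2+2uv$. Then $\alpha$ determines $w$ modulo $2$, hence $w^2$ modulo $4$, and hence the class $h$ of $uv$ in $\O/2\O=\F_8$. Modulo $2$, the matrix is the sum of the fixed matrix $ww^T$ and the alternating matrix $u\wedge v$.

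If $h=0$, then $u\wedge v=0$. Otherwise we may assume $h=1$, since multiplication by $\sqrt h$ is a linear automorphism of $\F_8$. Let $g\in\F_8$ satisfy $g^3=g+1$. The possible values of $u\wedge v$ are
\[
0,\qquad g\wedge(g^2+1),\qquad g^2\wedge(g^2+g+1),\qquad (g^2+g)\wedge(g+1).
\]
Their sum is $g\wedge g^2\neq0$.
\end{proof}

By a \emph{quadruple} we mean four safe psd Gram matrices of $\alpha$ whose types are distinct and have sum zero. By a \emph{pair} we mean two safe psd Gram matrices whose types differ by $(1,1,1)$. Lemma \ref{lem:types} shows that a long element has no quadruple. In particular, it does not have two pairs with different types.

Semidefiniteness is checked as follows. It is preserved when diagonal entries increase. A matrix with a positive definite principal $2\times2$ submatrix is psd exactly when its determinant is nonnegative. If $c=1$, the form splits off a square, and the remaining binary matrix has entries $a-e^2$, $f-de$, $b-d^2$.

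\section{Proof of Theorem \ref{thm:main} for $n=2$}\label{sec:two}

We use the basis of units $x=1$, $y=\rho$, $z=1+3\rho-\rho^2$. The matrix $(a,b,c\mid d,e,f)$ is a Gram matrix of $\alpha=X+Y\rho+Z\rho^2$ exactly when
\begin{equation}\label{eq:XYZ}
X=a-3c-2d+2e,\qquad Y=-13c-8d+6e+2f,\qquad Z=b+4c+2d-2e.
\end{equation}
So we may add to a Gram matrix any integral combination of
\[
(0,0,0\mid1,1,1),\quad(0,-2,2\mid-3,0,1),\quad(2,0,-2\mid1,-3,0),\quad(-2,2,0\mid0,1,-3).
\]
All Gram matrices of $\alpha$ have the same trace $m=X+Z$. We write $(a,b,c\mid d,e,f;\ d',e',f')$ for two matrices with the same diagonal.

The map $\xi\mapsto z\sigma(\xi)$ permutes $x,y,z$ cyclically. Hence we may replace $(a,b,c\mid d,e,f)$ by $(b,c,a\mid e,f,d)$, which we call a \emph{rotation}. The singular matrix $(X,Z,0\mid0,0,Y/2)$ shows that
\begin{equation}\label{eq:binary}
\alpha\text{ is not long if $Y$ is even, $X,Z\geq0$ and $4XZ\geq Y^2$.}
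\end{equation}
In every proof in this section, we assume that $\alpha$ is long.

\begin{lemma}\label{lem:trace}
If $\alpha$ is long, then $m\geq8$.
\end{lemma}

\begin{proof}
Suppose $m\leq7$. A psd Gram matrix then has determinant at most $12$, so it is $2$-bad of determinant $7$. Up to order, its diagonal is $(2,2,2)$, $(2,2,3)$, $(1,3,3)$ or $(1,2,4)$. In the first case the determinant is even, and in the second the matrix contains $A_2$. Otherwise we may take $a=1$. Then $(b-f^2)(c-e^2)-(d-ef)^2=7$ forces $\{b,c\}=\{2,4\}$ and $(d,e,f)=(\pm1,0,0)$. But now $(1,b,c\mid0,\mp1,\mp1)$ is a psd Gram matrix of determinant $2$.
\end{proof}

\subsection{One-parameter families}

By the \emph{ray} $(Z,W)$ we mean the set of elements $m+Wy-Zz$ with $m\in\Z$, together with their rotations. The Gram matrices of $m+Wy-Zz$ are given by
\begin{equation}\label{eq:ray}
a=m-b-c,\qquad e=d+\tfrac12(b+4c-Z),\qquad f=d+\tfrac12(W-3b+c).
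\end{equation}
The element $X+Y\rho+Z\rho^2$ lies on the rays $(Z,Y+3Z)$ and $(4X-Y,-X)$.

\begin{table}[ht]
\small
\[
\begin{array}{|c|l|l||c|l|l|}
\hline
(Z,W)&bcd&\text{determinants}&(Z,W)&bcd&\text{determinants}\\
\hline
(1,0)&110,31\bar1&m-7,\ 2m-25&(5,3)&12\bar1,121,32\bar2&m-4,\ m-8,\ 2m-29\\
(1,4)&110,31\bar1&m-7,\ 2m-17&(5,4)&110,31\bar1&m-3,\ 2m-17\\
(2,0)&200&0&(6,0)&220,22\bar1&4m-32,\ 3m-26\\
(2,1)&21\bar1,23\bar2&m-8,\ 2m-21&(6,1)&210,211&2m-10,\ m-8\\
(2,2)&200&0&(6,2)&220&4m-26\\
(2,3)&21\bar1,210&m-5,\ 2m-15&(7,-2)&110,13\bar1,311&m-7,\ 2m-16,\ 2m-35\\
(2,5)&21\bar1,210,23\bar2&m-4,\ 2m-14,\ 2m-29&(7,2)&110,311&m-3,\ 2m-19\\
(2,7)&21\bar1,210&m-5,\ 2m-15&(7,4)&110,13\bar1&m-4,\ 2m-19\\
(3,-1)&12\bar1,120&m-7,\ 2m-17&(8,0)&220&4m-26\\
(3,0)&110,13\bar1&m-4,\ 2m-19&(8,1)&211,210,232&m-4,\ 2m-12,\ 2m-43\\
(3,2)&110,31\bar1&m-3,\ 2m-19&(9,0)&110,311&m-7,\ 2m-17\\
(3,6)&110,31\bar1&m-7,\ 2m-11&(10,0)&220,22\bar1&4m-24,\ 3m-38\\
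(4,0)&22\bar1&3m-26&(10,1)&211,210,232&m-4,\ 2m-18,\ 2m-29\\
(4,1)&210,21\bar1&2m-12,\ m-12&(12,-1)&211,232,210&m-7,\ 2m-28,\ 2m-33\\
(5,-1)&120,121&2m-12,\ m-12&(14,-1)&231,232&5m-32,\ 2m-18\\
(5,0)&110,13\bar1,311&m-3,\ 2m-14,\ 2m-41&(14,0)&221&3m-14\\
\hline
\end{array}
\]
\caption{Gram matrices \eqref{eq:ray} on $32$ rays. A bar denotes a minus sign.}\label{tab:rays}
\end{table}

\begin{lemma}\label{lem:rays}
The rays in Table \ref{tab:rays} contain no long element.
\end{lemma}

\begin{proof}
We have $m\geq8$. The two matrices with $bcd=200$ are psd and singular. The other listed matrices are safe: the minor $bc-d^2$ is $1$, $2$ or $4$, or it is a prime not dividing the determinant. The element with $m=8$ on the ray $(4,0)$ has norm $1984$, and is excluded by \eqref{eq:norm}.

In all other cases the first determinant is nonnegative, and each further one is nonnegative once the preceding ones lie in $\B$. So all the listed matrices are $2$-bad. This is impossible if one of them contains $A_2$ or has determinant $4m-26$. In most other rows, the first and last determinants have the form $u$ and $2u+k$ with $k\equiv\pm3\pmod8$, and these cannot both lie in $\B$.

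Three cases remain. If $2m-12\in\B$, then $m-12$ is $8$ modulo $16$ or $2$ modulo $8$. If $2m-10\in\B$, then $m-8\equiv\pm3\pmod8$. If $5m-32\in\B$, then $2m-18$ is $4$ modulo $16$ or $2$ modulo $4$.
\end{proof}

\subsection{Elements close to binary forms}

\begin{lemma}\label{lem:odd}
Suppose that $Y$ is odd and $1\leq Y\leq\min(X,Z)$, or that $Y=-1$, $X\geq0$ and $Z\geq1$. Then $\alpha$ is not long.
\end{lemma}

\begin{proof}
Write $Y=2h-1$. For all $d,e\in\Z$, there is a safe Gram matrix
\[
G_{d,e}=(X+3+2d-2e,\ Z-4-2d+2e,\ 1\mid d,\ e,\ h+6+4d-3e).
\]
Four of these form a quadruple if they are psd and their indices are distinct modulo $2$. We need the following determinants, written as $(a-e^2)(b-d^2)-(f-de)^2$:
\begin{align*}
G_{-1,1}&:\ (X-2)(Z-1)-h^2,& G_{0,1}&:\ X(Z-2)-(h+3)^2,\\
G_{0,2}&:\ (X-5)Z-h^2,& G_{-2,0}&:\ (X-1)(Z-4)-(h-2)^2,\\
G_{-1,2}&:\ (X-7)(Z+1)-(h-2)^2,& G_{-1,0}&:\ (X+1)(Z-3)-(h+2)^2,\\
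G_{-2,1}&:\ (X-4)(Z-2)-(h-3)^2,& G_{-2,-1}&:\ X(Z-6)-(h-1)^2.
\end{align*}

Suppose first that $\min(X,Z)\leq2$, so that $h\leq1$. If $h=0$ and either $Z=1$ or $X=2$, then $G_{-1,1}$ is psd and singular. The other cases lie on the rays $(1,4)$, $(2,7)$, $(3,-1)$, $(7,-2)$, $(2,5)$, $(1,0)$ and $(5,-1)$.

Now let $X,Z\geq\max(3,2h-1)$. If $X\geq9$, we get a quadruple from $G_{-1,1}$, $G_{0,2}$, $G_{-1,2}$ and either $G_{-2,1}$ (for $h\geq1$) or $G_{0,1}$ (for $h=0$). If $X\leq8$ and $Z\geq8$, we get one from $G_{-1,1}$, $G_{-2,0}$, $G_{-1,0}$ and $G_{-2,-1}$.

Finally, let $X\leq8$ and $Z\leq7$. As $X+Z\geq8$, the matrix $G_{-1,1}$ is psd. Its determinant lies in $\B$ only for the following $(h,X,Z)$:
\begin{itemize}
\item $(0,5,6)$, $(0,7,4)$, $(1,6,3)$, $(1,6,5)$, $(1,6,7)$, $(1,8,5)$, where $\det G_{0,2}=0,8,2,4,6,14$;
\item $(1,4,5)$, where $\det G_{-2,0}=2$;
\item $(3,6,5)$, $(3,6,7)$, $(3,8,5)$, where $\det G_{-2,1}=6,10,12$.
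\end{itemize}
Each of these matrices is psd, which contradicts \eqref{eq:dets}.
\end{proof}

\begin{lemma}\label{lem:even}
Suppose that $Y=-2g$ with $g\in\{1,2,3,4,5,7\}$, and that $13X\geq-6g$ and $13Z\geq8g$. Then $\alpha$ is not long.
\end{lemma}

\begin{proof}
If $X\leq0$, or if $X=1$ and $g\in\{4,5\}$, the ray $(4X+2g,-X)$ appears in Table \ref{tab:rays}. We exclude these cases. By \eqref{eq:binary} and Lemma \ref{lem:trace}, we have $XZ<g^2$ and $X+Z\geq8$, so $g\geq3$. We use the following Gram matrices, each of which is psd wherever it is invoked:
\begin{align*}
M_1&=(X,Z-2,2\mid-2,1,2-g),&\det M_1&=(2X-1)(Z-4)-2(g-3)^2,\\
M_2&=(X,Z-2,2\mid-1,2,3-g),&\det M_2&=(X-2)(2Z-5)-2(g-4)^2,\\
M_3&=(X+2,Z-4,2\mid-2,0,5-g),&\det M_3&=2(X+2)(Z-6)-2(g-5)^2,\\
M_4&=(X+2,Z-4,2\mid-1,1,6-g),&2\det M_4&=(2X+3)(2Z-9)-(2g-13)^2,\\
M_5&=(X+2,Z-4,2\mid0,2,7-g),&\det M_5&=2X(Z-4)-2(g-7)^2.
\end{align*}
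For $g=3$, we have $X=1$ and $\det M_1\in\{3,4\}$. For $g=4$, we have $0\leq\det M_2\leq5$.

Let $g=5$. If $Z\geq6$, then $\det M_3\in\{0,8,10,16,20,24,32,40,48\}$. If $Z=5$, then $\det M_4\in\{0,1\}$. If $Z=4$, then $M_2$ contains $A_2$ and has determinant $4$, $7$ or $10$. None of these matrices is bad.

Let $g=7$. Then $0<\det M_5\leq88$, so $X(Z-4)\in\{9,14,30,36\}$ by \eqref{eq:dets}. The possible values of $X$ are $\{1,3,9\}$, $\{1,2,7\}$, $\{1,2,3\}$ and $\{1,2,3\}$, respectively. The safe matrix $M_4$ then has determinants
\[
42,22,10;\qquad67,45,25;\qquad147,101,85;\qquad177,122,103.
\]
Only the last one lies in $\B$. In that case $(X,Z)=(3,16)$ and $\det M_2=9$.
\end{proof}

\subsection{Almost diagonal Gram matrices}

In this subsection $a,b,c\geq1$ and $\ve=\pm1$.

\begin{lemma}\label{lem:zero}
An element with Gram matrix $(a,b,c\mid0,0,0)$ is not long.
\end{lemma}

\begin{proof}
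Put $Q_k=(a,b,c\mid k,k,k)$. The matrix $Q_1$ is safe and psd. We may assume that $c\leq u\leq w$, where $\{u,w\}=\{a,b\}$. If $c\geq3$, then
\[
Q_1,\quad(a,b+2,c-2\mid2,-1,-2),\quad(a-2,b,c+2\mid-2,2,-1),\quad(a+2,b-2,c\mid-1,-2,2)
\]
is a quadruple. If $c=2$ and $u\geq5$, we have the two pairs
\[
(a-2,b,4\mid-1,3,0;\ -2,2,-1),\qquad(a,b-2,4\mid-3,0,1;\ -2,1,2).
\]
If $c=u=2$, then $Q_1$ contains $A_2$.

In the remaining cases $Q_{-1}$ is safe, as it has minors $\pm(c+1)$ and $\pm(u+1)$. It is positive definite, with determinant $\det Q_1-4$. Both determinants lie in $\B$, so $4\mid\det Q_1$ and $\det Q_1\geq32$.

If $c=2$, this says that $w$ is odd when $u=3$, and that $4\mid w$ when $u=4$. So the safe psd matrix $Q_2$ has determinant $2(u-2)(w-2)\notin\B$.

If $c=1$, then $(a-1)(b-1)\geq32$, and $Q_0,Q_1$ is a pair. A second pair is $(a-2,b+2,1\mid0,1,-3;\ -1,0,-4)$ for $a\geq b$, and $(a+2,b-2,1\mid0,-1,3;\ 1,0,4)$ for $a\leq b$.
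\end{proof}

\begin{lemma}\label{lem:one}
An element with Gram matrix $E_0=(a,b,c\mid\ve,0,0)$ is not long.
\end{lemma}

\begin{proof}
The cases $a=\min(b,c)=1$ lie on the rays $(3,2)$, $(5,4)$, $(7,2)$ and $(5,0)$. Otherwise $E_0$ and $E_1=(a,b,c\mid0,-\ve,-\ve)$ are psd, with
\[
\det E_0=a(bc-1),\qquad\det E_1=abc-b-c.
\]
In particular $bc\geq2$. The matrix $E_1$ is safe, and so is $E_0$ if $a\in\{1,2,4\}$ or $\min(b,c)=1$.

Write $\{b,c\}=\{u,w\}$ in either order. In the following cases the two determinants cannot both lie in $\B$:
\[
\begin{array}{c|ccccc}
(a,u)&(1,2)&(1,3)&(2,1)&(3,1)&(4,2)\\ \hline
\det E_0&2w-1&3w-1&2w-2&3w-3&8w-4\\
\det E_1&w-2&2w-3&w-1&2w-1&7w-2
\end{array}
\]
We exclude these cases. Thus $b,c\geq4$ if $a=1$. If $a=2$, then $4\mid\det E_0$, so $b$ and $c$ are odd and at least $3$.

\smallskip
\emph{The case $\ve=1$.} We use the safe Gram matrices
\[
F=(a,b-2,c+2\mid-2,0,1),\quad G=(a-2,b,c+2\mid-2,1,-2),\quad H=(a+2,b-2,c\mid0,-2,2).
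\]

(i) Let $a\leq2$, so that $E_0,E_1$ is a pair. If $a=1$, then $F$ and $(1,b-2,c+2\mid-3,-1,0)$ form a second pair. If $a=2$ and $b\geq5$, so do $F$ and $(2,b-2,c+2\mid-1,1,2)$. If $(a,b)=(2,3)$, then $6c-2,5c-3\in\B$ gives $c\equiv3\pmod8$ and $c>3$. Hence $\det F=c-6$ is positive and not in $\B$.

(ii) Let $a,b\geq3$. The matrices $E_1,F,G,H$ form a quadruple if $b\geq4$, and also if $b=3$, $a\geq4$ and $c\geq3$. The exceptions are $(a,b,c)=(3,4,1)$, $(3,5,1)$ and $(4,3,3)$, where $\det E_0=9$, $12$ and $32$. Three families with $b=3$ remain. If $a=3$, then $\det E_1=8c-3\notin\B$. If $a\geq4$ and $c=2$, then $\det G=8a-27\notin\B$. If $c=1$, then $3a-4\in\B$ forces $\det H=a-6$ to be positive and not in $\B$.

(iii) Let $a=3$ and $b=2$. Then $5c-2\in\B$, so $c\geq5$. The matrices $(1,2,c+2\mid-1,2,-1;\ 0,3,0)$ have determinants $c-3$ and $2(c-7)$. From $c-3,5c-2\in\B$ we see that $c\geq10$ is even. So $2(c-7)\notin\B$.

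(iv) Let $a\geq5$ and $b=2$. Since $\det G=2((a-4)c-1)\in\B$, both $a$ and $c$ are odd and $(a-4)c\geq15$. Since $\det E_1=(2a-1)c-2\in\B$, we have $c\equiv1\pmod4$. If $c=1$, then $a\equiv1\pmod4$ and $\det E_0=a\notin\B$. If $c\geq5$, we have the quadruple
\[
E_1,\quad G,\quad(a-2,4,c\mid2,2,-2),\quad(a,4,c-2\mid2,-2,-3).
\]

(v) Let $a\geq4$ and $b=1$. Then $E_0,E_1$ and $(a-2,1,c+2\mid-1,2,-1;\ 0,3,0)$ are two pairs, except when $(a,c)=(4,2)$. In that case $\det E_0=4$.

\smallskip
\emph{The case $\ve=-1$.} The Gram matrix $E_2=(a,b,c\mid1,2,2)$ is safe, and it is psd for $a\geq3$ and $b,c\geq2$. So $E_1$ always forms a pair with $E_0$ or with $E_2$. We also use
\begin{align*}
F,F',F''&=(a,b+2,c-2\mid2,0,-1;\ 1,-1,-2;\ 3,1,0),\\
H,H'&=(a-2,b+2,c\mid0,2,-2;\ -1,1,-3).
\end{align*}
If $a=1$, then $F,F'$ is a second pair. Assume from now on that $a\geq2$.

(vi) Let $c\geq3$. Then $F'$ is psd, since
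\[
\det F'=(a-2)((b+2)(c-2)-1)+b(2c-5).
\]
If $(b,c)=(1,3)$, the safe matrices $F',E_0$ have determinants $2a-3$ and $2a$. If $(b,c)=(2,3)$, the safe matrices $F',E_1$ have determinants $3a-4$ and $6a-5$. In neither case can both lie in $\B$.

Otherwise $F$ is psd. By Lemma \ref{lem:types}, neither $F'$ nor $F''$ is $2$-bad. So $F'$ is $p$-bad for an odd prime $p$, which divides $a-2$, $b$ and $2c-5$. In particular $b\geq3$, $c\geq4$, and either $a\geq5$, or $a=2$ and $c\geq5$. Then $F''$ is psd, and it must be $3$-bad. This gives $b\equiv c\equiv1\pmod3$, so $p\geq5$, $b\geq7$ and $c\geq10$. Now
\[
(a+2,b+2,c-4\mid4,-2,0)\quad\text{and}\quad(a+2,b,c-2\mid3,0,3)
\]
are psd and safe, the latter because $b\equiv1\pmod3$. With $F$ and our pair, they give five $2$-bad types. This contradicts Lemma \ref{lem:types}.

(vii) Let $c=1$, so that $a\geq4$ and $b\geq2$. Both $\det E_0=a(b-1)$ and $\det E_2=(a-4)(b-1)$ lie in $\B$. Their quotient is a $2$-adic square, so $a\geq7$. Then $H,H'$ is a second pair.

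(viii) Let $c=2$, so that $a=3$ or $a\geq5$. We have
\[
\det E_1=(2a-1)b-2,\qquad\det E_2=a(2b-1)-4b,\qquad\det H=2(a-4)(b+2)-8.
\]
If $a=3$, the first two values force $b\equiv5\pmod8$. Then either $b=5$ and $\det E_0=27$, or $\det H'=b-11$ is positive and not in $\B$. If $(a,b)=(5,1)$, then $\det E_2=1$.

In the other cases all three values lie in $\B$, and $(a-4)(b+6)<81$ by \eqref{eq:binary}. If $b$ is odd, then $H,E_2,E_1$ give in turn $2\mid a$, $4\mid a$ and $b\equiv7\pmod8$. So $(a,b)=(8,7)$, and $\det E_2=76\notin\B$. If $b$ is even, then $E_1,H,E_2$ give $b\equiv2\pmod8$ and $a\equiv5\pmod8$. For $(a,b)=(13,2)$, we have $\det H=64\notin\B$. For $a=5$, the condition $\det H\in\B$ leaves only $b=58$, and then $\det E_1=520\notin\B$.
\end{proof}

\begin{lemma}\label{lem:three}
Assume that $c\geq2$ if $\ve=-1$. Then an element with Gram matrix $P_0=(a,b,c\mid\ve,-\ve,0)$ is not long.
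\end{lemma}

\begin{proof}
Let $u=\min(a,b)$ and $w=\max(a,b)$. We first exclude the cases $w=1$, $(u,c)=(1,1)$, and $(u,c,\ve)=(1,2,-1)$. They lie on the rays $(3,0)$, $(7,4)$, $(3,6)$, $(9,0)$, $(8,1)$ and $(5,3)$.

The matrices $P_0$ and $(a,b,c\mid2\ve,0,\ve;\ 0,-2\ve,-\ve)$ are safe. Up to order, their determinants are
\[
D_0=abc-a-b,\qquad D_1=abc-4u-c,\qquad D_2=abc-4w-c.
\]
We have $D_0\geq0$, so $D_0\in\B$. In the following cases, this forces $D_1\geq0$ and $D_1\notin\B$:
\[
\begin{array}{c|ccccc}
(u,c)&(2,1)&(1,3)&(3,1)&(1,4)&(2,2)\\ \hline
D_0&w-2&2w-1&2w-3&3w-1&3w-2\\
D_1&2w-9&3w-7&3w-13&4w-8&4w-10
\end{array}
\]
If $(u,c)$ is $(1,2)$ or $(4,1)$, it gives $w\geq8$ and $D_1\geq0$.

Now suppose that $uc\geq5$. Then $D_2<0$ only if $u=1$ and $(w,c)$ is $(2,5)$, $(2,6)$, $(2,7)$, $(3,5)$ or $(4,5)$. In these cases $D_1=1,2,3,6,11$. So $D_0,D_1,D_2\in\B$. Moreover $(a,b)\neq(2,2)$, since otherwise two of the matrices contain $A_2$. We claim that
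\begin{equation}\label{eq:cong}
a\equiv b\pmod4,\qquad\text{or}\qquad4\mid c\ \text{ and }\ a+b\equiv1\pmod8.
\end{equation}
If $D_1$ is odd, then $D_1\equiv D_2\pmod8$ shows that $a$ and $b$ are both even, and $4\mid D_0$ gives $a\equiv b\pmod4$. If $D_1$ is even, then $D_1-D_2\not\equiv8\pmod{16}$, so $a-b\not\equiv2\pmod4$. If in addition $a-b$ is odd, then $4\mid D_1$ gives $4\mid c$, and $D_0\equiv-a-b\pmod8$. This proves \eqref{eq:cong}.

In all remaining cases, $P_0$ therefore belongs to a pair.

\smallskip
\emph{The case $\ve=1$.} Let $a\geq3$. The matrix $(a-2,b,c+2\mid-1,1,-1)$ is safe and psd. It forms a second pair with $(a-2,b,c+2\mid0,2,0)$ if $a=3$ or $b\leq2$, and with $(a-2,b,c+2\mid-2,0,-2)$ otherwise. Here we use that $u\geq4$ when $c=1$.

Let $a\leq2$, and consider $S,S'=(a,b-2,c+2\mid-1,0,2;\ -2,-1,1)$. If $a=2$, then \eqref{eq:cong} shows that $b\geq6$ and that $bc$ is even. So $\det S=2(b-4)(c+2)-2$ is positive and not in $\B$. If $a=1$, then $b=5$ or $b\geq8$. For $b\geq8$, the matrices $S,S'$ form a second pair. For $b=5$, the numbers $\det S'=2c+1$ and $D_0=5c-6$ cannot both lie in $\B$.

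\smallskip
\emph{The case $\ve=-1$.} Here $uc\geq5$, so \eqref{eq:cong} holds.

Let $c=2$. Then $a\equiv b\pmod4$, both are odd since $4\mid D_1$, and $(a-2)(b+4)<36$ by \eqref{eq:binary}. So $a=3$, or $(a,b)$ is $(5,5)$ or $(7,3)$. In the last two cases $D_0=40$ and $D_0=32$. If $a=3$, then $D_2=2b-2\in\B$ gives $b\equiv15\pmod{16}$. Hence $D_1=6b-14\equiv12\pmod{32}$, and $D_1\notin\B$.

For $c\geq3$, consider
\begin{align*}
R_0,R_1,R_2&=(a+2,b,c-2\mid0,-2,0;\ 1,-1,1;\ 2,0,2),\\
S_1,S_2&=(a,b+2,c-2\mid1,0,-2;\ 2,1,-1).
\end{align*}
If $c=3$ or $b=1$, then $R_0,R_1$ is a second pair. Let $c\geq4$. If $b=2$, then $a\geq6$, and $S_1,S_2$ is a second pair. If $b=3$, then $a\geq3$, and $R_1,R_2$ is a second pair. If $b\geq4$, then $P_0$, $R_2$, $S_1$ and $(a+2,b-2,c\mid-2,-1,2)$ form a quadruple.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=2$]
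Let $\alpha$ be long. We use the Shintani decomposition of Thomas and Vasquez \cite{TV}, in the form applied to these fields in \cite{KT}. It says that, after multiplication by a totally positive unit, $\alpha$ lies in the closed cone spanned by $1,\rho^2,(1+\rho)^2$ or in the closed cone spanned by $x^2,y^2,z^2$.

The map $\alpha\mapsto\rho^2\sigma(\alpha)$ permutes the generators of the first cone cyclically. In that cone we may thus assume that the coefficient of $(1+\rho)^2$ is the smallest. This means that $0\leq Y\leq\min(X,Z)$, which contradicts \eqref{eq:binary} or Lemma \ref{lem:odd}.

So $\alpha=Ax^2+By^2+Cz^2$ with rational $A,B,C\geq0$. By \eqref{eq:XYZ},
\begin{align*}
13A&=13X-3Y=13a-2d+8e-6f,\\
13B&=13Z+4Y=13b-6d-2e+8f,\\
13C&=-Y=13c+8d-6e-2f.
\end{align*}
On the cyclic shifts of $(0,0,0)$, $\pm(1,0,0)$ and $\pm(1,-1,0)$, the form $8d-6e-2f$ takes every value modulo $13$. So, after a rotation, $\alpha$ has a Gram matrix in which $(d,e,f)$ is one of these five triples. For the triple $(-1,1,0)$, the inequality $C\geq0$ gives $c\geq2$.

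If $a,b,c\geq1$, we apply Lemma \ref{lem:zero}, \ref{lem:one} or \ref{lem:three}. Otherwise one of $13A,13B,13C$ lies in $\{0,1,2,4,6,8,10,14\}$. After another rotation, this number is $-Y$. Then we apply \eqref{eq:binary}, Lemma \ref{lem:odd} or Lemma \ref{lem:even}.

Hence no element is long, and $\P(\O)\leq5$. The reverse inequality is in \cite[Table 2]{Ti}.
\end{proof}

\section{The cases $n=0$ and $n=1$}\label{sec:small}

Write $r=\rho$, $s=\sigma(\rho)$ and $t=\sigma^2(\rho)$. Then $r+s+t=n$, $r^2=n+2+nr-s$ and $rs=-1-r$. For $n=1$,
\[
N(A+Br+Cs)=A^3+(B+C)A^2-(4B^2-5BC+4C^2)A+B^3-10B^2C+3BC^2+C^3.
\]

\subsection{Quaternions and graphs}

We refer to \cite{Vo} for the arithmetic of quaternion orders. The algebra $(-1,-1)_K$ is ramified exactly at $2$ and at the real places. The Hurwitz order tensored with $\O$ is a maximal order $\HH$. Its two-sided prime above $2$ is $\PP=(1+i)\HH$. We have $\HH/\PP=\F_{64}$ and $\O+\PP=\O+\O i+\O j+\O k$.

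The cubes in $\F_{64}^\times$ form the group $\F_4^\times\F_8^\times$, and $\F_4^\times$ lifts to units of norm one. So $\Nrd(h)$ is a sum of four squares whenever $h\in\HH$ is zero or a cube modulo $\PP$.

\begin{lemma}\label{lem:classes}
There are two classes of right $\HH$-ideals. Modulo $\O^\times$, the unit groups of their left orders have orders $12$ and $w$, where $w=9$ for $n=0$ and $w=2$ for $n=1$. The second group is cyclic.
\end{lemma}

\begin{proof}
We have $\zeta_K(-1)=-1/9$ for $n=0$ and $\zeta_K(-1)=-1/3$ for $n=1$. By Eichler's mass formula, the mass $\frac74|\zeta_K(-1)|$ equals $\frac1{12}+\frac19$ and $\frac1{12}+\frac12$, respectively. The principal class contributes $\frac1{12}$.

The unit group of a maximal order is generated by $\O^\times$ and the finite group $G$ of units of norm one. Reduction at $2$ shows that the Sylow $2$-subgroup of $G$ is normal. Also, $G$ has no element of order $8$. So $G$ is cyclic or contains the quaternion group of order $8$. In the latter case the order is conjugate to $\HH$, and it belongs only to the principal class, because all two-sided ideals of $\HH$ are principal.

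Every other class thus contributes $1/w$, where $2\cos(\pi/w)\in K$. This means that $w\leq3$, or that $w=9$ and $n=0$. The lemma follows by comparing with the mass.
\end{proof}

Let $\mathcal X$ be the set of isomorphism classes of $(I,\lambda)$, where $I$ is a right ideal and $\lambda$ is a generator of the $\F_{64}$-line $I/I\PP$, taken modulo cubes. Changing $\lambda$ gives an action of $\Z/3\Z$ on $\mathcal X$. Above the principal class lie three vertices $u_0=(\HH,1),u_1,u_2$. Above the other class lie three vertices $v_0,v_1,v_2$ if $n=1$. If $n=0$, there is only one vertex $v_0$, because a primitive ninth root of unity is not a cube in $\F_{64}$.

Let $\mu$ be the probability measure on $\mathcal X$ proportional to $1/|\mathrm{Aut}/\O^\times|$. By Lemma \ref{lem:classes},
\[
\mu(u_j)=\tfrac17,\quad\mu(v_0)=\tfrac47\quad(n=0);\qquad\quad\mu(u_j)=\tfrac1{21},\quad\mu(v_j)=\tfrac27\quad(n=1).
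\]

Let $\p$ be an odd prime of norm $q$. We draw a $\p$-edge from $(I,\lambda)$ to each of the $q+1$ subideals of $I$ of reduced norm $\p\Nrd(I)$, equipped with the induced generator. These edges are compatible with the action of $\Z/3\Z$. The adjacency operator $T_\p$ is a Hecke operator, and it is self-adjoint with respect to $\mu$.

Let $\alpha$ be totally positive and odd, with $\alpha\O=\p_1\cdots\p_l$ in any order. A closed walk at $u_0$ with successive edge labels $\p_1,\dots,\p_l$ yields $h\in\HH$ with $\Nrd(h)=\alpha$ whose residue is a cube. So if such a walk exists, $\alpha$ is a sum of four squares.

\begin{lemma}\label{lem:mix}
On the orthogonal complement of the constants, $T_\p$ has norm at most $2\sqrt q$. Consequently, nonempty sets $U,V\subseteq\mathcal X$ are joined by a $\p$-edge whenever
\[
(q+1)^2>4q\,\bigl(\mu(U)^{-1}-1\bigr)\bigl(\mu(V)^{-1}-1\bigr).
\]
\end{lemma}

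\begin{proof}
The reduced norm maps our level subgroup onto $\widehat\O^\times$, and the narrow class number is one. So the only functions on $\mathcal X$ that factor through the reduced norm are the constants. By the Jacquet--Langlands correspondence \cite{JL}, the other eigenvalues of $T_\p$ belong to Hilbert cusp forms of parallel weight $2$. These satisfy the Ramanujan bound $2\sqrt q$ \cite{Bl}. The second claim follows by subtracting the means from the indicator functions in $\langle T_\p1_V,1_U\rangle$ and using the Cauchy--Schwarz inequality.
\end{proof}

We apply the lemma to the set of all $u_j$ and the set of all $v_j$, and use the action of $\Z/3\Z$. For every $\p$, this shows that
\begin{equation}\label{eq:edges}
\text{every vertex has a $\p$-edge to some $v_j$, and every $v_j$ has one to some $u_i$.}
\end{equation}

\subsection{Even elements}

\begin{lemma}\label{lem:evenalpha}
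No element of $2\O$ is long.
\end{lemma}

\begin{proof}
Let $\alpha=2^e\beta$ be long, with $e\geq1$ and $\beta$ odd. Then $\beta$ is not a norm from $\HH$, since otherwise $\alpha$ would be a norm from $\PP$. If $\beta$ has at least two prime factors, counted with multiplicity, then \eqref{eq:edges} gives a walk from $u_0$ to some $u_i$, and so $\beta$ is a norm. Hence $\beta$ is a prime, of norm $q$ say, and no corresponding edge joins two of the $u_i$.

On the two ideal classes, the Hecke operator then has the matrix
\[
\begin{pmatrix}0&q+1\\ \kappa&q+1-\kappa\end{pmatrix},\qquad\kappa=\frac{w(q+1)}{12}\in\Z.
\]
It has the eigenvalue $-\kappa$, so $\kappa\leq2\sqrt q$. This leaves $q=3$ for $n=0$, and $q\in\{5,47,53,83,131\}$ for $n=1$. The last two values do not occur, since they are the norms of $2r^2+1$ and $(r-1)^2+2$.

By \eqref{eq:norm}, we have $e\geq3$ for $q\leq5$, and $e\geq2$ otherwise. Up to conjugation and squares of units, the smallest cases are
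\begin{align*}
8(2+r)&=(r-s)^2+(r+2)^2+s^2+2&&(n=0,\ q=3),\\
8(2+r+s)&=(t-3)^2+(r+1)^2+(s+1)^2+2&&(n=1,\ q=5),\\
4(4+2r+s)&=(t-3)^2+(r+1)^2+(s-1)^2+2&&(n=1,\ q=47),\\
4(2+r+r^2)&=(r+2)^2+r^2+2^2+2r^2&&(n=1,\ q=53).
\end{align*}
The values of $\xi_1^2+\xi_2^2+\xi_3^2+2\xi_4^2$ are sums of five squares. They are closed under doubling, since twice this form equals $(\xi_1+\xi_2)^2+(\xi_1-\xi_2)^2+(2\xi_4)^2+2\xi_3^2$. So $\alpha$ is not long.
\end{proof}

\subsection{Odd elements}

For $n=1$, the norms of the odd primes below $198$ are
\[
5,\ 13,\ 27,\ 31,\ 47,\ 53,\ 73,\ 79,\ 83,\ 103,\ 109,\ 131,\ 151,\ 157,\ 181.
\]
Let $S_\p$ and $L_\p$ be the sets of $j\in\Z/3\Z$ such that $v_j$ is joined by a $\p$-edge to $u_0$ and to $v_0$, respectively.

\begin{lemma}\label{lem:sets}
Let $n=1$. Then $|L_\p|\geq2$ for every $\p$. If $q\geq27$, then $|L_\p|=3$ and $|S_\p|\geq2$. If $q\geq198$, then $|S_\p|=3$.
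\end{lemma}

\begin{proof}
Lemma \ref{lem:mix} gives $|L_\p|=3$ for $q\geq23$ and $|S_\p|=3$ for $q\geq198$. Applied to $\{u_0\}$ and any two of the $v_j$, it gives $|S_\p|\geq2$ for $q\geq58$.

By self-adjointness, there are six times as many edges from $u_i$ to $v_j$ as from $v_j$ to $u_i$. So at least $5(q+1)/6>2\sqrt q$ edges lead from $v_0$ to the $v_j$. If they all had the same endpoint, the function $v_j\mapsto e^{2\pi\sqrt{-1}j/3}$, $u_j\mapsto0$ would violate Lemma \ref{lem:mix}. Thus $|L_\p|\geq2$.

It remains to treat $S_\p$ for $q=27,31,47,53$. For a prime of norm $5$, the factor six and \eqref{eq:edges} show that all six edges from $u_0$ end at one vertex $v_j$. Put $\zeta=(1+i+j+k)/2$ and $\theta=\zeta+i$. The quaternions
\[
-1-r+r\zeta+(s-2)i,\qquad r-\theta,\qquad1-r\theta,\qquad r-1-\theta
\]
have reduced norms $3r^2-3r$, $r^2-r+3$, $3r^2-r+1$ and $r^2-3r+5$. The absolute norms of these are $5q$ for our four values of $q$. Each residue has the form $\xi+\eta\zeta$ with distinct $\xi,\eta\in\F_8^\times$, so it is not a cube.

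Such a quaternion and its conjugate give walks of length two from $u_0$ to $u_1$ and to $u_2$, both passing through the same $v_j$. By the action of $\Z/3\Z$, we get $|S_\p|\geq2$. Galois conjugation gives the same for every prime of norm $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=0,1$]
Let $\alpha$ be long. It is odd by Lemma \ref{lem:evenalpha}. Write $\alpha\O=\p_1\cdots\p_l$, with norms $q_1\leq\dots\leq q_l$. There is no corresponding closed walk at $u_0$.

Let $n=0$. For $l\geq2$, \eqref{eq:edges} gives the walk $u_0,v_0,\dots,v_0,u_0$. For $l=1$, we have $q_1\geq567$ by \eqref{eq:norm}, while Lemma \ref{lem:mix} gives a loop at $u_0$ as soon as $q_1\geq142$. So $\alpha$ does not exist.

Let $n=1$, so that $N(\alpha)\geq1183$. We use Lemma \ref{lem:sets}. Any two consecutive steps can lead from any $v_i$ to any $v_j$. So a closed walk exists if $l\geq4$. It also exists if $l=3$ and $q_3\geq27$, by placing $\p_3$ in the middle. The only other case with $l=3$ is $\alpha\O=13\O$, where $\alpha$ is a sum of two squares.

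For $l=2$, a closed walk exists when $S_{\p_1}$ meets $S_{\p_2}$. This holds if $q_1\geq27$ or $q_2\geq198$, which leaves $q_1=13$ and $103\leq q_2\leq181$. For $l=1$, Lemma \ref{lem:mix} gives a loop if $q_1\geq1598$. This leaves $\alpha\O=11\O$, where $\alpha$ is a sum of three squares, and the primes $q_1\equiv\pm1,\pm5\pmod{13}$ between $1183$ and $1597$.

In these $23$ remaining cases, the norm determines $\alpha$ up to conjugation and squares of units. Table \ref{tab:169} gives a sum of at most five squares with each of these norms. Hence $\P(\O)\leq5$, and equality follows from \cite[Table 2]{Ti}.
\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{|c|l||c|l||c|l|}
\hline
1201&s,\,2,\,2&1373&r-s,\,r,\,1,\,1&1559&r,\,s,\,2,\,1,\,1\\
1217&t-2,\,s+1,\,s-1,\,1&1399&s,\,s+1,\,2,\,1,\,1&13\cdot103&s+1,\,t-1,\,2,\,1\\
1223&r+2s,\,s-1,\,1&1409&s-1,\,2,\,2&13\cdot109&r-s,\,t-1,\,1\\
1249&t-2,\,2,\,1,\,1&1429&r,\,s,\,s+1,\,s+1,\,1&13\cdot131&s,\,s+1,\,s+1,\,2,\,1\\
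1279&t-3,\,r+1,\,1,\,1&1451&t-2,\,r,\,s,\,1,\,1&13\cdot151&r+1,\,r+2s,\,s\\
1301&2s+1,\,2&1481&s+1,\,2,\,2&13\cdot157&s,\,3,\,1\\
1321&r+2s,\,2,\,1&1483&s+3,\,1,\,1&13\cdot181&r-s,\,r+1,\,2\\
1327&r+1,\,r+1,\,s+1,\,1,\,1&1487&t-2,\,s-2,\,1&&\\
\hline
\end{array}
\]
\caption{The case $n=1$. The sum of the squares of the listed elements has the given norm.}\label{tab:169}
\end{table}

\section{Other cyclic cubic fields}\label{sec:cyclic}

As in \cite{Pe,Ti}, the lower bound comes from adding squares to $7$.

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
The conductors $7,9,13,19$ correspond to $n=-1,0,1,2$, and there $\O_K=\Z[\rho]$. Any other conductor is $31$ or at least $37$. By \cite{KY}, it suffices to find an element that needs six squares.

The form $\frac12(3\Tr(\xi^2)-\Tr(\xi)^2)$ on $\O_K/\Z$ is Galois invariant and has discriminant $-3f^2$. So there is a basis $1,x,y$ of $\O_K$ in which it equals $f\nu$, where $\nu(ux+vy)=u^2-uv+v^2$. Write $xy\equiv ix+jy\pmod\Z$. Translating $x$ and $y$ by integers, we make their traces lie in $\{0,\pm1\}$. If then $i=j$, we replace $x$ by a suitable one of $x\pm1$. In this way we get $i\neq j$ and $\Tr(x)^2+\Tr(y)^2\leq10$.

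Suppose that $7+x^2+y^2=\sum\xi_l^2$. Taking traces gives
\[
2f\sum\nu(\xi_l)+\sum\Tr(\xi_l)^2=4f+63+\Tr(x)^2+\Tr(y)^2.
\]
Since $2$ is unramified, we also have $\sum\xi_l\equiv1+x+y\pmod2$.

If $f\geq37$, then $\sum\nu(\xi_l)\leq2$. So the irrational $\xi_l$ are either a single $\pm(x+y+k)$, or two elements $\pm(x+k)$ and $\pm(y+k')$, with $k,k'\in\Z$. The first possibility gives $i=j=-k$, which is excluded. The second gives $k=k'=0$. The rational squares then sum to $7$, so there are at least six squares in total.

If $f=31$, take for $x$ a root of $X^3+X^2-10X-8$, and for $y$ its conjugate $(x^2-x-8)/2$. Then $xy=-4-2y$, and the right-hand side of the trace identity is $189$. The only new possibility is $\sum\nu(\xi_l)=3$ and $\sum\Tr(\xi_l)^2=3$. A single irrational term would be $\pm(x-y+k)$, and this requires $i=-j$, which is false. Otherwise there are exactly three terms, each a conjugate of $\pm x$. Their squares lie among
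\[
8+x+2y,\qquad6-2x-y,\qquad7+x-y.
\]
The coefficient of $x$ in a sum of three of these is divisible by $3$, whereas $7+x^2+y^2=21-x+y$. So six squares are needed here as well.
\end{proof}

\end{document}
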